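\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\spec}{\sf Spec}
\DeclareMathOperator{\supp}{\sf supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cc}{\mathcal}
\newcommand{\lp}{\varinjlim}
\newcommand{\perf}{\cc D_{\mathrm{per}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Finite localizations of quasi-coherent sheaves]
{A short proof of the classification of finite localizations of
quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quasi-compact, quasi-separated scheme $X$, an elementary proof
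is given of Garkusha's theorem that supports identify the tensor
localizing subcategories of finite type in $\Qcoh(X)$ with the
Thomason subsets of $X$. The proof does not presuppose the affine
case, and it uses neither injective spectra, nor finitely presented
sheaves, nor gluing of subcategories. It also shows that the tensor
hypothesis is automatically satisfied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of subcategories by supports begins with
Gabriel~\cite{Ga}. He showed that on a noetherian scheme $X$ the rules
\begin{equation}\label{maps}
 \begin{gathered}
  Y\mapsto\cc S(Y)=\{\cc F\in\Qcoh(X)\mid\supp_X(\cc F)\subseteq Y\},\\
  \cc S\mapsto Y(\cc S)=\bigcup_{\cc F\in\cc S}\supp_X(\cc F)
 \end{gathered}
\end{equation}
match the specialization closed subsets of $X$ with the localizing
subcategories of $\Qcoh(X)$. Here $\supp_X(\cc F)=\{P\in X\mid\cc
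F_P\neq0\}$. A modern account is in \v Coupek--\v S\v tov\'\i\v
cek~\cite[\S5]{CS}, and Kanda~\cite{Ka} treats locally noetherian
schemes.

Without noetherian hypotheses both sides need a finiteness condition.
A subset of $X$ is called {\it Thomason\/}, after its role
in~\cite{T}, if it is a union of closed sets with quasi-compact
complements. A localizing subcategory $\cc S$ is {\it of finite
type\/} if the section functor $\Qcoh(X)/\cc S\to\Qcoh(X)$ commutes
with directed sums of subobjects. It is {\it tensor\/} if it is stable
under $-\otimes_X\cc G$ for all $\cc G\in\Qcoh(X)$. Garkusha and
Prest~\cite{GP} obtained the corresponding classification for affine
and projective schemes (for the affine case see also Hrbek--\v S\v
tov\'\i\v cek~\cite[2.11]{HS}). The general case is the main theorem
of Garkusha~\cite[5.5]{G}. Our purpose is to give a short proof of it,
in the following slightly stronger form.

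\begin{theo}[Classification]
On a quasi-compact, quasi-separated scheme $X$ the rules~\eqref{maps}
are mutually inverse bijections between
\begin{enumerate}
 \item the Thomason subsets of $X$, and
 \item the localizing subcategories of finite type in $\Qcoh(X)$.
\end{enumerate}
All the subcategories in {\rm(2)} are tensor.
\end{theo}

In~\cite{G} the tensor property is a hypothesis. Since it turns out to
be automatic, it can also be dropped from the correspondence with
tensor thick subcategories of perfect complexes
(Corollary~\ref{perf}).

The original proof is the only one known to us in this generality. It
takes the affine case from~\cite{GP} and glues. The gluing relies on
transfinite filtrations, three topologies on the injective spectrum,
approximation by finitely presented sheaves, results on joins of
localizing subcategories, pullback squares of lattices, and four
inductions over open covers.

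We use none of these, and work with one sheaf at a time. If $t$ is the
torsion functor of $\cc S$ and $j\colon U=\spec R\to X$ is an affine
open subset, then $M\mapsto\Gamma(U,t(j_*M))$ is a subfunctor of the
identity on $R$-modules, which can be studied with elements. To return
from $U$ to $X$ it suffices to notice that every non-zero sheaf has a
non-zero subsheaf $\cc G$ that embeds in $j_*(\cc G|_U)$ for some $U$
(Lemma~\ref{embed}). Beyond the basic properties of $\Qcoh(X)$, the
proof quotes only the existence of Gabriel's localization functor and
the quasi-coherence of direct images.

Several ingredients have precedents, although all are proved below.
Lemma~\ref{lim} is a standard description of finite type
(cf.~\cite[Ch.~XIII, \S1]{St}, \cite[5.8]{G0}). The prime in
Lemma~\ref{prime} is a weakly associated prime in the sense of
Bourbaki~\cite[Ch.~IV, \S1, Ex.~17]{Bo}. Lemma~\ref{ideal} adapts the
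classical argument that a Gabriel filter of finite type has a basis of
finitely generated ideals. Lemma~\ref{embed} extends to all sheaves an
observation made for indecomposable injectives in~\cite[\S6]{G}.
Passing between $U$ and $X$ by means of $j_*$ is also a basic device
in Gabber's proof of the Gabriel--Rosenberg reconstruction theorem, as
presented by Brandenburg~\cite{Br}.

\section{Localizing subcategories of finite type}

Let $\cc C$ be a Grothendieck category and $\cc S$ a {\it
localizing\/} subcategory, that is, a full subcategory closed under
subobjects, quotients, extensions and direct sums. Write $t(M)=t_{\cc
S}(M)$ for the largest subobject of $M$ lying in $\cc S$, and call $M$
{\it torsionfree\/} if $t(M)=0$. Then $t$ is a subfunctor of the
identity, $M/t(M)$ is torsionfree, and
\begin{equation}\label{her}
 t(N)=N\cap t(M)\quad\text{for }N\subseteq M.
\end{equation}
The localizing subcategory generated by a class $\cc X$ is written
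$\surd\cc X$.

An object $M$ is {\it closed\/} if $\Hom(S,M)=\Ext^1(S,M)=0$ for all
$S\in\cc S$. By Gabriel~\cite[Ch.~III, \S\S2--3]{Ga}, the section
functor identifies $\cc C/\cc S$ with the full subcategory of closed
objects, and its inclusion in $\cc C$ has a left adjoint $M\mapsto
M_{\cc S}$ whose unit $M\to M_{\cc S}$ has kernel $t(M)$. Thus $\cc S$
is of finite type exactly when every directed union of closed
subobjects of a closed object, formed in $\cc C$, is closed.

For a subobject $N$ of a closed object $M$ and $S\in\cc S$ we have
$\Hom(S,N)=0$ and $\Ext^1(S,N)\cong\Hom(S,M/N)$. Hence
\begin{equation}\label{sat}
 N\text{ is closed}\iff M/N\text{ is torsionfree}.
\end{equation}

\begin{lem}\label{lim}
The subcategory $\cc S$ is of finite type if and only if direct limits
of torsionfree objects are torsionfree. In this case $t$ commutes with
direct limits.
\end{lem}

\begin{proof}
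The ``if'' part follows from~\eqref{sat}, because $M/\bigcup
N_\alpha=\lp M/N_\alpha$.

Let $\cc S$ be of finite type and $M=\lp M_\alpha$ with all $M_\alpha$
torsionfree. As $M$ embeds in $\lp(M_\alpha)_{\cc S}$, we may assume
that the $M_\alpha$ are closed. By~\eqref{sat} the subobjects
$\kr(M_\alpha\to M_\beta)$, $\beta\geq\alpha$, are closed. So their
directed union $\kr(M_\alpha\to M)$ is closed, and by~\eqref{sat}
again the image $M'_\alpha$ of $M_\alpha$ in $M$ is torsionfree.
Therefore $t(M)=\bigcup_\alpha(t(M)\cap M'_\alpha)=0$.

Finally, for an arbitrary direct system the subobject $\lp
t(M_\alpha)$ of $\lp M_\alpha$ lies in $\cc S$, and the quotient $\lp
M_\alpha/t(M_\alpha)$ is torsionfree. So this subobject is $t(\lp
M_\alpha)$.
\end{proof}

\section{The subcategory $\cc S(Y)$}

From now on $X$ is quasi-compact and quasi-separated, and all sheaves
and subsheaves are quasi-coherent. They form a Grothendieck
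category~\cite[Tag~077P]{SP}, in which kernels, cokernels and direct
limits are computed on sections over affine open subsets. For an
affine open $U=\spec R$ we identify $\Qcoh(U)$ with $\Mod R$.

Let $j\colon D\to X$ be the inclusion of a quasi-compact open subset.
For an affine open $U=\spec R$, the set $U\cap D$ is a finite union of
principal open sets $U_{f_k}$. Equivalently, $U\setminus D=V(I)$ for a
finitely generated ideal $I=(f_1,\dots,f_m)$. Since $j$ is
quasi-compact and separated, the left exact functor $j_*$ preserves
quasi-coherence~\cite[II.5.8(c)]{Har}. It commutes with direct limits,
because
$$(j_*\cc G)(U)=\kr\Bigl(\bigoplus_k\cc G(U_{f_k})\to
  \bigoplus_{k,l}\cc G(U_{f_kf_l})\Bigr).$$
The sections of $\cc F$ that vanish on $D$ therefore form a subsheaf
$$K_D(\cc F)=\kr\bigl(\cc F\to j_*(\cc F|_D)\bigr),$$
and the functor $K_D$ commutes with direct limits. Note that $K_D(\cc
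F)|_D=0$.

Both halves of the classification rest on the same piece of
commutative algebra.

\begin{lem}\label{prime}
Every non-zero module $M$ over a commutative ring $R$ has a prime $P$
in its support such that each finitely generated ideal $I\subseteq P$
annihilates some non-zero element of $M$.
\end{lem}

\begin{proof}
Take $0\neq x\in M$ and a prime $P$ minimal over $\ann(x)$. Then
$M_P\neq0$, and $PR_P$ is the radical of $\ann(x)R_P$. If $I\subseteq
P$ is finitely generated, it follows that $I^nax=0$ for some $n$ and
some $a\notin P$. Since $ax\neq0$, there is a largest $k\geq0$ with
$I^kax\neq0$. This submodule is annihilated by $I$.
\end{proof}

\begin{prop}\label{SY}
Let $Y=\bigcup_{i\in\Omega}Y_i$, where each $D_i=X\setminus Y_i$ is
quasi-compact and open. Then $\cc S(Y)$ is a tensor localizing
subcategory of finite type,
$$\cc S(Y)=\surd\Bigl(\bigcup_{i\in\Omega}\cc S(Y_i)\Bigr)
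  \quad\text{and}\quad Y(\cc S(Y))=Y.$$
\end{prop}

\begin{proof}
Taking stalks is exact and commutes with direct sums and tensor
products, so $\cc S(Y)$ is localizing and tensor. We claim that
\begin{equation}\label{free}
 \cc F\text{ is $\cc S(Y)$-torsionfree}\iff
 K_{D_i}(\cc F)=0\text{ for all }i\in\Omega.
\end{equation}
The forward implication holds because $K_{D_i}(\cc F)\in\cc S(Y_i)$.
For the converse, let $\cc G\subseteq\cc F$ be a non-zero subsheaf
supported in $Y$. Choose an affine open $U$ with $\cc G(U)\neq0$, and
let $P$ be the prime that Lemma~\ref{prime} gives for $\cc G(U)$. Then
$P\in Y_i$ for some $i$, and $Y_i\cap U=V(I)$ with $I\subseteq P$
finitely generated. A non-zero element of $\cc G(U)$ annihilated by
$I$ vanishes on $U\cap D_i$, so $K_{D_i}(\cc F)\neq0$. This
proves~\eqref{free}.

As each $K_{D_i}$ commutes with direct limits, \eqref{free} and
Lemma~\ref{lim} show that $\cc S(Y)$ is of finite type.

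Put $\cc T=\surd(\bigcup_i\cc S(Y_i))\subseteq\cc S(Y)$. For $\cc
F\in\cc S(Y)$, the sheaf $\cc F/t_{\cc T}(\cc F)$ lies in $\cc S(Y)$
and is $\cc S(Y)$-torsionfree by~\eqref{free}. It is thus zero, and
$\cc F\in\cc T$.

Lastly, $Y_i$ is the support of the structure sheaf of the reduced
closed subscheme on $Y_i$. Hence $Y(\cc S(Y))=Y$.
\end{proof}

\section{The classification theorem}

Let $\cc S\subseteq\Qcoh(X)$ be a localizing subcategory of finite
type, not assumed to be tensor, and let $t=t_{\cc S}$. For an affine
open subset $j\colon U=\spec R\to X$ and an $R$-module $M$, put
$$t_U(M)=\Gamma(U,t(j_*M))\subseteq\Gamma(U,j_*M)=M.$$
This is a subfunctor of the identity of $\Mod R$. Since $j_*$ and
$\Gamma(U,-)$ are left exact, $t_U$ inherits property~\eqref{her} from
$t$. It commutes with direct limits, because $j_*$, $\Gamma(U,-)$ and,
by Lemma~\ref{lim}, $t$ do so.

\begin{lem}\label{ideal}
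For each $P\in Y(\cc S)\cap U$ there is a finitely generated ideal
$I\subseteq P$ of $R$ such that $t_U(R/I)=R/I$ and $V(I)\subseteq
Y(\cc S)$.
\end{lem}

\begin{proof}
Choose $\cc F\in\cc S$ and $x\in M=\cc F(U)$ with non-zero germ at
$P$, so that $J=\ann(x)\subseteq P$. The morphism $\cc F\to j_*M$ is
the identity over $U$ and factors through $t(j_*M)$. So $t_U(M)=M$,
and since $R/J$ embeds in $M$ we get $t_U(R/J)=R/J$.

Now $R/J=\lp R/I$, where $I$ runs over the finitely generated ideals
contained in $J$. Hence $1+J$ is the image of an element $a+I\in
t_U(R/I)$ for one such $I$. After adjoining $a-1\in J$ to $I$ we have
$1+I\in t_U(R/I)$, that is, $t_U(R/I)=R/I$. The sheaf
$t(j_*(R/I))\in\cc S$ then restricts to $R/I$ on $U$, whence
$V(I)\subseteq Y(\cc S)$.
\end{proof}

Fix a finite affine open cover $X=U_1\cup\dots\cup U_n$. The next
lemma takes the place of gluing.

\begin{lem}\label{embed}
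Every non-zero sheaf $\cc F$ has a non-zero subsheaf $\cc G$ such that
$\cc G\to j_*(\cc G|_U)$ is a monomorphism for some affine open subset
$j\colon U\to X$.
\end{lem}

\begin{proof}
Put $\cc G_0=\cc F$ and $\cc G_k=K_{U_k}(\cc G_{k-1})$. The sheaf $\cc
G_n$ vanishes on every $U_k$, so it is zero. Take the first $k$ with
$\cc G_k=0$, and let $\cc G=\cc G_{k-1}$ and $U=U_k$.
\end{proof}

\begin{thm}[Classification; cf.\ Garkusha~{\cite[5.5]{G}}]\label{class}
On a quasi-compact, quasi-separated scheme $X$ the maps $Y\mapsto\cc
S(Y)$ and $\cc S\mapsto Y(\cc S)$ are mutually inverse bijections
between
\begin{enumerate}
 \item the Thomason subsets of $X$, and
 \item the localizing subcategories of finite type in $\Qcoh(X)$.
\end{enumerate}
All the subcategories in {\rm(2)} are tensor. If $Y=\bigcup_iY_i$ with
each $D_i=X\setminus Y_i$ quasi-compact and open, then $\cc S(Y)$ is
the localizing subcategory generated by the subcategories $\cc
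S(Y_i)=\{\cc F\mid\cc F|_{D_i}=0\}$.
\end{thm}

\begin{proof}
Let $\cc S$ be as in (2) and $Y=Y(\cc S)$. In view of
Proposition~\ref{SY}, it remains to show that $Y$ is Thomason and that
$\cc S=\cc S(Y)$.

Let $P\in Y$. If $P\in U_k$, put $W_k=U_k\setminus V(I_k)$, with $I_k$
given by Lemma~\ref{ideal}. Otherwise put $W_k=U_k$. Then
$D=W_1\cup\dots\cup W_n$ is quasi-compact and open, and
$$P\in X\setminus D\subseteq\bigcup_k(U_k\setminus W_k)\subseteq Y.$$
So $Y$ is Thomason.

By definition $\cc S\subseteq\cc S(Y)$. Suppose that $\cc F\in\cc
S(Y)$ does not lie in $\cc S$, and apply Lemma~\ref{embed} to $\cc
F/t(\cc F)$. We obtain a non-zero $\cc S$-torsionfree sheaf $\cc G$
supported in $Y$ and an affine open $j\colon U=\spec R\to X$ such that
$\cc G\subseteq j_*M$, where $M=\cc G(U)$. In particular $M\neq0$.
By~\eqref{her} we have $\cc G\cap t(j_*M)=0$, and taking sections over
$U$ gives
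$$t_U(M)=0.$$
Let $P\in Y\cap U$ be the prime that Lemma~\ref{prime} gives for $M$,
and let $I\subseteq P$ be the ideal that Lemma~\ref{ideal} gives for
$P$. By the choice of $P$ there is a non-zero homomorphism $R/I\to M$.
It maps $R/I=t_U(R/I)$ into $t_U(M)=0$, a contradiction.
\end{proof}

We finish with the application to the category $\perf(X)$ of perfect
complexes. A thick subcategory of it is {\it tensor\/} if it is stable
under the derived tensor product with every perfect complex.

\begin{cor}[cf.\ Garkusha~{\cite[5.7]{G}}]\label{perf}
The map
$$\cc S\mapsto\{E\in\perf(X)\mid H_m(E)\in\cc S
  \text{ for all }m\in\mathbb Z\}$$
is a bijection from the localizing subcategories of finite type in
$\Qcoh(X)$ to the tensor thick subcategories of $\perf(X)$.
\end{cor}

\begin{proof}
By Thomason~\cite[3.15]{T}, sending $Y$ to the perfect complexes whose
homology sheaves are all supported in $Y$ is a bijection from the
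Thomason subsets to the tensor thick subcategories. Compose it with
the bijection $\cc S\mapsto Y(\cc S)$ of Theorem~\ref{class}, and use
$\cc S=\cc S(Y(\cc S))$.
\end{proof}

\end{document}
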